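\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newtheorem{cor}{Corollary}
\renewcommand{\thecor}{\Alph{cor}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\bw}{\mathbf w}
\newcommand{\bt}{\mathbf t}
\newcommand{\bz}{\mathbf z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

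\title{\textbf{Finiteness of rigid maximal Cohen--Macaulay modules over complete local rings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dao and Shipman conjectured that a complete local ring has only finitely many rigid maximal Cohen--Macaulay modules of bounded multiplicity, and proved this for completions of graded isolated singularities. We prove the conjecture for all isolated singularities, in any characteristic. For rings containing a field we also prove it when the singular locus is a curve, and for arbitrary singularities in dimension at most two. In addition, a complete normal domain that is regular in codimension two has only finitely many modifying maximal Cohen--Macaulay modules of each rank. The rank one case settles in full a second conjecture of Dao and Shipman, on Cohen--Macaulay divisor classes.
\end{abstract}

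\section{Introduction}

A module $M$ is \textbf{rigid} if $\Ext^1(M,M)=0$. Over a finite dimensional algebra, Voigt's lemma \cite{V,G} says that a rigid module has an open orbit in the scheme of representations. That scheme has finitely many components, so each dimension contains only finitely many rigid modules. Over a local ring $R$ of positive dimension, the natural counterparts of finite dimensional modules are the \textbf{maximal Cohen--Macaulay (MCM)} modules, the finitely generated modules of depth $\dim R$. They depend on infinitely many parameters, but one still expects the same conclusion.

\begin{conjecture}[{\cite[\S4]{DS}}]\label{conj}
A complete Noetherian local ring has, for each $N$, only finitely many isomorphism classes of rigid MCM modules of multiplicity at most $N$.
\end{conjecture}

Dao and Shipman proved the graded analogue for isolated singularities over an algebraically closed field. Using \cite{KMV}, they deduced Conjecture \ref{conj} for the completions of such rings. The grading is what makes their parameter spaces finite dimensional. Without a grading, the closest result we know is Eisele's theorem \cite{E} in dimension one: an order in a separable algebra, over the Witt vectors of an algebraically closed field, has finitely many rigid lattices of each rank.

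We remove the grading in every dimension, and we also treat non-isolated singularities.

\begin{mainthm}
Conjecture \ref{conj} holds for a complete Noetherian local ring $R$ in each of the following cases.
\begin{enumerate}
\item[(a)] $R$ has an isolated singularity.
\item[(b)] $R$ contains a field and $\dim\Sing R\le 1$.
\item[(c)] $\dim R\le 2$ and $R$ is module-finite over a regular local subring.
\end{enumerate}
\end{mainthm}

The residue field is arbitrary, and $R$ need not be Cohen--Macaulay. Part (a) includes mixed characteristic. Part (b) includes every three-dimensional normal domain containing a field. The subring in (c) exists whenever $R$ contains a field or is a domain. In that part $R$ may be non-reduced, and the proof even allows noncommutative algebras.

Following \cite{IW}, a reflexive module over a normal domain is \textbf{modifying} if its endomorphism ring is MCM. When the ring satisfies Serre's condition $(R_2)$, such modules are rigid. For them the singular locus may have any dimension.

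\begin{thm}\label{thm:modifying}
A complete normal local domain satisfying $(R_2)$ has only finitely many isomorphism classes of modifying MCM modules of each rank.
\end{thm}

In rank one the same method gives the following.

\begin{cor}\label{cor:class}
If a complete local ring satisfies $(R_2)$ and $(S_3)$, then only finitely many elements of its divisor class group are MCM.
\end{cor}

For Cohen--Macaulay rings this is the class group conjecture of \cite[\S4]{DS}. Earlier cases include graded isolated singularities and three-dimensional isolated hypersurface singularities; see \cite[\S4]{DK}, \cite{DS} and \cite[\S6]{T}. Neither Serre condition can be dropped. We also obtain a stronger form of the graded theorem.

\begin{cor}\label{cor:graded}
Let $A$ be a finitely generated, commutative, non-negatively graded algebra over a field $A_0$. If $\dim A\le2$ or $\dim\Sing A\le1$, then up to shift and isomorphism $A$ has finitely many indecomposable rigid graded MCM modules of bounded multiplicity.
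\end{cor}

For (a) and (b) we place the modules in finitely many smooth families and show that each family has at most one rigid member. This is also the plan of \cite{E}, though our families come from elsewhere: from an ultraproduct limit in (a), and from alterations in (b). For (c) we use determinants of Hom modules to attach linearly independent polynomials to distinct rigid modules.

We do not prove Conjecture \ref{conj} for all rings. The last section says what remains.

\section{Families and limits}

Unless stated otherwise, $(R,\m,k)$ is a complete Noetherian local ring of dimension $d$, and modules are finitely generated. We use two standard facts.

First, two modules over a Noetherian local ring are isomorphic if they become so after a flat local extension \cite[2.5.8]{EGA}. We call this \textbf{descent}. In particular, our results hold for any Noetherian local ring whose completion satisfies the hypotheses.

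Second, let $\bt$ be a system of parameters with $\m^s\subset(\bt)$. An MCM module satisfies $\ell(M/\bt M)=e(\bt;M)\le s^de(M)$. So a bound on the multiplicity bounds this length, and bounds the rank over any Noether normalization.

We begin with the form of Voigt's lemma that we need.

\begin{prop}\label{prop:voigt}
Let $B$ be a flat Noetherian $R$-algebra and $\cM$ a $B$-module. For $j=1,2$ let $\beta_j\colon B\to R$ be an $R$-algebra map, and put $\n_j=\beta_j^{-1}(\m)$ and $M_j=\cM\otimes_{\beta_j}R$. Assume that
\begin{enumerate}
\item locally at $\n_j$, the kernel of $\beta_j$ is generated by a sequence that is regular on $B$ and on $\cM$;
\item $\n_1$ and $\n_2$ lie on a common irreducible component of $\Spec B/\m B$.
\end{enumerate}
If $M_1$ and $M_2$ are rigid, then $M_1\cong M_2$.
\end{prop}

\begin{proof}
Fix $j$ and localize at $\n_j$. Let $\bz$ be the given sequence and put $\cN=M_j\otimes_RB$. The Koszul complex on $\bz$ is an $R$-flat resolution of $R$, so $\bz$ is also regular on $\cN$. We have
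\[ \Ext^1_B(\cM,\cN/\bz\cN)=\Ext^1_R(M_j,M_j)=0. \]
By Nakayama's lemma and descending induction, $\Ext^1_B(\cM,\cN/(z_1,\dots,z_i)\cN)=0$ for all $i\ge0$. Hence $\cM\to\cN/\bz\cN$ lifts to a map $\cM\to\cN$, which is surjective. In the same way $\cN$ surjects onto $\cM$, so $\cM\cong\cN$.

Now let $\eta$ be the generic point of the common component. Then $M_1\otimes B_\eta\cong\cM_\eta\cong M_2\otimes B_\eta$, and descent applies.
\end{proof}

\begin{lemma}\label{lem:ann}
Suppose that $R$ is module-finite and torsion-free over a regular local subring $S$. Let $0\ne w\in S$ be such that $R_w$ is regular. Then $R_w$ is projective over $S_w$, and there is an integer $c$ such that $w^c\Ext^1_R(M,-)=0$ for every MCM module $M$.
\end{lemma}

\begin{proof}
The ring $R_w$ is a product of regular domains, each a finite extension of $S_w$, so it is $S_w$-projective. Hence $\omega=\Hom_R{}\!(R,\Hom_S(R,S))=\Hom_S(R,S)$ becomes projective over both $S_w$ and $R_w$ after inverting $w$. Choose $b$ so that multiplication by $w^b$ on $\omega$ factors $S$-linearly through a free $S$-module, and $R$-linearly through a free $R$-module.

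We use the theorem of Dey, Lank and Takahashi \cite{DLT} that the module category of a quasi-excellent ring of finite dimension has a strong generator. This means that there are a module $G$ and integers $s,n$ such that every $s$-th syzygy is built from finite sums of copies of $G$ by taking summands and at most $n$ extensions. Since $R_w$ is regular, a power of $w$ kills $\Ext_R^{d+1}(G,-)$. So one fixed power of $w$ kills $\Ext_R^{s+d+1}(-,-)$.

Let $L$ be an $R$-module on which $w^a$ factors through a free $S$-module. Consider the exact sequence of $R$-modules
\[ 0\to L\to\Hom_S(R,L)\to L'\to0, \]
which splits over $S$. On the middle term $w^a$ factors through a sum of copies of $\omega$. Therefore $w^{a+b}$ kills $\Ext_R^{\ge1}(\Hom_S(R,L),-)$, and on $L'$ it factors through a free $S$-module. Start with $L=M$ and $a=0$, and repeat $s+d$ times. The long exact sequences give an exponent $c$ independent of $M$.
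\end{proof}

Next we construct limits of modules. Fix a non-principal ultrafilter on $\mathbb N$. The phrase ``almost all'' refers to it, and a star denotes an ultrapower or ultraproduct. The \textbf{catapower} of $R$ (see \cite[Ch.~8]{S}) is
\[ R_\infty=\varprojlim_n\,(R/\m^n)^*. \]
It is a complete Noetherian local ring with maximal ideal $\m R_\infty$. Both $R^*$ and $R_\infty$ are flat over $R$, and both reduce to $(R/\m^n)^*$ modulo $\m^n$. The residue field extension $k^*/k$ is separable, so $R\to R_\infty$ is formally smooth. By Andr\'e's theorem \cite{A} it is a regular homomorphism. Thus $R_\infty$ inherits from $R$ the conditions $(R_i)$ and $(S_i)$, and the property of having an isolated singularity.

The \textbf{limit} of a sequence $(M_i)$ of MCM modules of bounded multiplicity is $M_\infty=M^*\otimes_{R^*}R_\infty$. Let $F^{(i)}$ be the minimal free resolution of $M_i$, and let $K$ be the Koszul complex on a system of parameters $\bt$. Then $F^{(i)}\otimes K$ is the minimal resolution of $M_i/\bt M_i$, which has bounded length. So in each homological degree the ranks of the $F^{(i)}$ are bounded, and $F^*$ is a complex of finite free $R^*$-modules. Put $F^\infty=F^*\otimes_{R^*}R_\infty$.

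\begin{lemma}\label{lem:limit}
The complex $F^\infty$ resolves $M_\infty$. The module $M_\infty$ is MCM, and $\ell(M_\infty/\bt M_\infty)=\ell(M_i/\bt M_i)$ for almost all $i$.
\end{lemma}

\begin{proof}
The homology of $K$ has finite length, so by flatness $K\otimes R^*\to K\otimes R_\infty$ is a quasi-isomorphism. Hence so is $F^*\otimes K\to F^\infty\otimes K$. The source resolves the ultraproduct of the modules $M_i/\bt M_i$, which gives the assertion on lengths. Removing the parameters one at a time, Nakayama's lemma shows that $F^\infty$ is acyclic. Then $M_\infty\otimes K$ is acyclic too, so $\bt$ is regular on $M_\infty$.
\end{proof}

\begin{thm}\label{thm:limit}
Let $(M_i)$ be a sequence of rigid MCM modules of bounded multiplicity. If $\Ext^1_{R_\infty}(M_\infty,M_\infty)$ has finite length, then almost all $M_i$ lie in one isomorphism class.
\end{thm}

\begin{proof}
We first show that almost all $M_i$ are determined to a common finite order. The use of the Artin--Rees lemma for this purpose follows the idea of \cite{Ei}.

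We may assume that the first three terms $F_0,F_1,F_2$ of $F^{(i)}$ do not depend on $i$. Let $X$ be the affine $R$-scheme of complexes $x=(F_2\xrightarrow{\psi}F_1\xrightarrow{\phi}F_0)$. The resolutions give points $x_i\in X(R)$ and $x_\infty\in X(R_\infty)$. To a point $x$ attach the complex $C^0\to C^1\to C^2$ given by
\[ \bigoplus_{j=0}^2\End(F_j)\xrightarrow{\ \partial\ }\Hom(F_1,F_0)\oplus\Hom(F_2,F_1)\xrightarrow{\ \partial\ }\Hom(F_2,F_0), \]
where $\partial(g)=(g_0\phi-\phi g_1,\ g_1\psi-\psi g_2)$ and $\partial(u,v)=u\psi+\phi v$. Suppose that $x$ is exact at $F_1$, and put $M=\coker\phi$. Composing $u$ with $F_0\to M$ then identifies $H^1(C)$ with $\Ext^1(M,M)$.

Choose $e\ge1$ so that both differentials at $x_\infty$ satisfy
\[ \im\partial\cap\m^nC^j\subset\m^{n-e+1}\im\partial\qquad(n\ge e). \]
Consider the following condition on a point $x$:
\begin{equation}\tag{$*_n$}
z\in\m^nC^1,\quad \partial z\in\m^{n+e}C^2\quad\Longrightarrow\quad z\in\partial(\m^{n-e+1}C^0)+\m^{n+1}C^1.
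\end{equation}
It holds for $x_\infty$ when $n$ is large. Indeed, changing $z$ by an element of $\m^{n+1}C^1$ makes it a cocycle. Since $H^1$ has finite length, the Artin--Rees lemma shows that for large $n$ a cocycle in $\m^nC^1$ is a coboundary. It then lies in $\partial(\m^{n-e+1}C^0)$.

We must transfer all these conditions to the $x_i$ at once. Put $D=R/\m^e$, and consider the standard graded $D$-algebra $G=\bigoplus_{n\ge0}\m^n/\m^{n+e}$. The analogous ring for $R_\infty$ is $G\otimes_DD^*$, and $G\otimes_DD^*\to G^*$ is flat. To see this, note that it is a base change of $D^*[y]\to D[y]^*$ for a finite set of variables $y$. Both of these rings are flat over $D$. Modulo the nilpotent ideal $\m D$ the map becomes $k^*[y]\to k[y]^*$, which is flat by \cite{vdDS}.

Let $Z(x)$ be the graded module $\ker(C^1\otimes G\to C^2\otimes G)$. By flatness, finitely many homogeneous generators of $Z(x_\infty)$ generate the ultraproduct of the $Z(x_i)$. So there is an $n_0$ such that almost every $Z(x_i)$ is generated in degrees at most $n_0$. Enlarge $n_0$ so that $n_0\ge2e$ and $x_\infty$ satisfies $(*_{n_0})$. This is a first-order condition modulo $\m^{n_0+e}$, so almost all $x_i$ satisfy it. Multiplying by $\m^{n-n_0}$ shows that almost all $x_i$ satisfy $(*_n)$ for every $n\ge n_0$.

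Fix such an $i$. Let $x'\in X(R)$, and suppose that $z=x'-x_i=(u,v)$ lies in $\m^nC^1$ with $n\ge n_0$. Then $\partial z=-uv\in\m^{2n}C^2$. So $z\equiv\partial g$ modulo $\m^{n+1}$ for some $g\in\m^{n-e+1}C^0$, and
\[ (1+g)^{-1}x'(1+g)\equiv x_i\pmod{\m^{n+1}}. \]
These changes of basis converge when we iterate. Hence every point of $X(R)$ congruent to $x_i$ modulo $\m^{n_0}$ is isomorphic to $x_i$ as a complex.

By Popescu's theorem \cite{P}, the regular $R$-algebra $R_\infty$ is a filtered colimit of smooth ones. So $x_\infty$ comes from a point $x_B\in X(B)$ with $B$ smooth over $R$. The map $B\to(R/\m^{n_0})^*$ gives, for almost all $i$, a map $B\to R/\m^{n_0}$ taking $x_B$ to the reduction of $x_i$. By smoothness it lifts to $\beta_i\colon B\to R$, and then $\beta_i(x_B)\cong x_i$.

Put $\cM=\coker\phi_B$, so that $\cM\otimes_{\beta_i}R\cong M_i$. The kernel of $\beta_i$ is locally generated by a regular sequence. This sequence is also regular on $\cM$, because $\Tor_1^B(\cM,R)$ is a quotient of $H_1(\beta_i(x_B))=0$. As $\Spec B/\m B$ has finitely many components, Proposition \ref{prop:voigt} finishes the proof.
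\end{proof}

\section{The finiteness theorems}

Three of our results follow quickly from Theorem \ref{thm:limit}. In each case, a failure of finiteness would give a sequence of pairwise non-isomorphic modules, so it is enough to check the hypotheses of that theorem for an arbitrary sequence.

\begin{proof}[Proof of part (a) of the Main Theorem]
The ring $R_\infty$ has an isolated singularity and $M_\infty$ is MCM. So $M_\infty$ is locally free on the punctured spectrum, and $\Ext^1(M_\infty,M_\infty)$ has finite length.
\end{proof}

We recall a depth count from \cite[\S4]{DS}: over a normal local domain with $(R_2)$, an MCM module $M$ is rigid if $\End(M)$ satisfies $(S_3)$. Otherwise, localize at a minimal prime of the support of $\Ext^1(M,M)$, which has height at least three. For a free cover $F\to M$, the first three terms of
\[ 0\to\End(M)\to\Hom(F,M)\to\Hom(\Omega M,M)\to\Ext^1(M,M)\to0 \]
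have depth at least $3$, $2$ and $1$. The last term then has positive depth, although it is nonzero of finite length.

\begin{proof}[Proof of Corollary \ref{cor:class}]
Both $R$ and $R_\infty$ are normal domains with $(R_2)$ and $(S_3)$. Over either ring, a rank one MCM module has the ring itself as endomorphism ring, so it is rigid. A limit of rank one MCM modules is MCM of rank one by Lemma \ref{lem:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modifying}]
Let the $M_i$ be modifying MCM modules of rank $r$. They are rigid. The modules $E_i=\End(M_i)$ have a limit $E_\infty$, which is MCM of rank $r^2$. There is a natural map $E_\infty\to\End(M_\infty)$. It suffices to show that it is bijective, since $M_\infty$ is then rigid.

Let $S\subset R$ be a Noether normalization, and take $0\ne w\in S$ with $R_w$ regular. Choose generators $m_1,\dots,m_n$ of $M_i$, with $n$ independent of $i$. Lemma \ref{lem:ann} gives linear forms $f_l\colon M_i\to R$ with $w^c\cdot\mathrm{id}=\sum_l m_lf_l$. These data pass to the limit. There the $m_j$ generate $M_\infty$, and each endomorphism $m_jf_l$ comes from $E_\infty$. So for any $g\in\End(M_\infty)$, the endomorphism $w^cg=\sum_l g(m_l)f_l$ comes from $E_\infty$.

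By $(R_2)$, no prime of height at most two contains all such $w$. Our map is therefore surjective in codimension one. Its source and target are reflexive of the same rank, so it is an isomorphism.
\end{proof}

We turn to one-dimensional singular loci.

\begin{thm}\label{thm:curve}
Let $V$ be a complete discrete valuation ring. Suppose that $R$ is module-finite over a subring $S=V[[w_1,\dots,w_m]]$ with the same residue field, and that each $R_{w_j}$ is regular. Then Conjecture \ref{conj} holds for $R$.
\end{thm}

We will encode modules as $V$-points of a scheme $Y$ of finite type over $V$. Call $y_1,y_2\in Y(V)$ \textbf{linked} if there are a finite extension $V'/V$ of discrete valuation rings, a smooth $V'$-algebra $B$, and a $V$-morphism $\Spec B\to Y$ with the following property: $y_1$ and $y_2$ lift to sections $B\to V'$ whose closed points lie on one irreducible component of the closed fibre. The next lemma adapts Nash's idea of sorting arcs on a resolution.

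\begin{lemma}\label{lem:linked}
If $Y$ is affine of finite type over $V$, then $Y(V)$ is a finite union of subsets in each of which any two points are linked.
\end{lemma}

\begin{proof}
We use Noetherian induction, and may assume that $Y$ is integral and flat over $V$. By de Jong's theorem \cite[6.5 and 2.16]{dJ}, there are a finite extension $V_1/V$ with uniformizer $\pi_1$ and a proper, surjective, generically finite map $Y_1\to Y$ with $Y_1$ strictly semistable over $V_1$. Thus the closed fibre of $Y_1$ is covered by finitely many affine charts, each smooth over a ring $V_1[z_1,\dots,z_s]/(z_1\cdots z_s-\pi_1)$.

Over a dense open $U\subset Y$ this map is finite and flat, of degree $\delta$ say. Points that factor through $Y\setminus U$ are handled by induction. Let $\overline V$ be the integral closure of $V$ in an algebraic closure of its fraction field. By properness, every other point lifts to a point of $Y_1(\overline V)$ defined over an extension of degree at most $\delta$.

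Sort these lifts by the induced embedding $V_1\to\overline V$, by a chart containing them, and by the valuations of the $z_j$. The valuations have bounded denominators and lie between $0$ and the valuation of $\pi_1$. So there are finitely many classes.

Fix a class. Let $\lambda_j$ be the value of $z_j$ at one member, and let $V_2\supset V_1$ be a finite extension containing the $\lambda_j$. Pull the chart back along $z_j=\lambda_ju_j$ to the torus $\Spec V_2[u]/(u_1\cdots u_s-1)$. The result is a smooth affine $V_2$-scheme $T$, and every member of the class lifts to $T(\overline V)$. Sort once more, by the irreducible components of the geometric closed fibre of $T$. Two points in the same subset are defined over a common finite extension $V'$, and $T_{V'}$ links them.
\end{proof}

Write $\bw^{[n]}=(w_1^n,\dots,w_m^n)$. We need a version of Elkik's lifting lemma \cite{El} with constants independent of the base. Let $X=\Spec S[T]/I$, where $T$ is a finite set of variables and $I$ is generated by the entries of a column $f$. Let $Df$ be the Jacobian matrix. Define $H\subset S[T]$ to be the ideal of those $g$ for which
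\[ gf\equiv Df\cdot u\pmod{I^2} \]
for some column $u$ with entries in $I$. Near a point where $X$ is smooth over $S$ the conormal sequence splits, so $H$ does not vanish at that point. For a tuple $x$, let $H(x)$ be the ideal generated by the values of $H$ at $x$.

\begin{lemma}\label{lem:elkik}
Let $B$ be a Noetherian $V$-algebra, $A=B[[\bw]]$, and $n>2h$. Suppose that $x\in X(A/\bw^{[n]})$ and that $w_j^h\in H(x)$ for all $j$. Then some point of $X(A)$ is congruent to $x$ modulo $\bw^{[n-h]}$.
\end{lemma}

\begin{proof}
By Nakayama's lemma, $\bw^{[h]}\subset H(a)$ for every tuple $a$ over $A$ that is congruent to $x$ modulo $\bw^{[n-h]}$. We lift successively to the rings $A/(w_{j+1}^n,\dots,w_m^n)$ for $j=1,\dots,m$. The $j$-th ring is complete with respect to the nonzerodivisor $w=w_j$.

In that ring suppose that $f(a)\equiv0$ modulo $w^\nu$, with $\nu\ge n$. Since $w^h\in H(a)$, there is a column $u\equiv0$ modulo $w^\nu$ such that $w^hf(a)\equiv Df(a)u$ modulo $w^{2\nu}$. Taylor's formula gives $f(a-w^{-h}u)\equiv0$ modulo $w^{2\nu-2h}$, and $2\nu-2h>\nu$. The iteration converges to a solution, and it changes $a$ only by a multiple of $w^{n-h}$.
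\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Dividing $R$ by its $S$-torsion keeps the same MCM modules and keeps rigid modules rigid. It replaces each $R_{w_j}$ by a direct factor. So we may assume that $R$ is torsion-free. Take $c$ as in Lemma \ref{lem:ann}, for all the $w_j$ at once.

Fix a rank $r$. Let $X$ be the affine $S$-scheme of finite type whose $A$-points are the $S$-algebra maps $R\to\Mat_r(A)$. Write $M_x$ for the $R\otimes_SA$-module given by $x\in X(A)$. The MCM modules of rank $r$ over $S$ are the $M_x$ with $x\in X(S)$.

We claim that there is an $h$ with $\bw^{[h]}\subset H(x)$ for all $x\in X(S)$. Let $w$ be one of the $w_j$. First, $X$ is smooth over $S$ at each point $z$ where $w\ne0$ and $M_z$ is projective over $R\otimes_S\kappa(z)$. Indeed, $R_w$ is $S_w$-projective and idempotents lift. So the flat deformations of $M_z$ over Artinian local rings are projective, and they extend across any further thickening.

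Now let $\Pi=\prod_{x\in X(S)}S$, with its tautological point $\xi\in X(\Pi)$. On each $M_x$ the map $w^c$ factors through $R^r$. So on $M_\xi=\prod M_x$ it factors through $(R\otimes_S\Pi)^r$, and $M_\xi$ becomes projective after inverting $w$. Thus $\Spec\Pi_w$ maps into the smooth locus of $X$, and $H(\xi)$ contains a power of $w$. This proves the claim.

Put $n=2h+c+1$, and choose generators $g_l$ of $H$. For a $V$-algebra $B$, let $Y(B)$ be the set of points $x\in X(B[\bw]/\bw^{[n]})$ together with elements $a_{jl}\in B[\bw]/\bw^{[n]}$ such that $w_j^h=\sum_la_{jl}g_l(x)$. Expanding in monomials shows that $Y$ is an affine $V$-scheme of finite type. By the claim, every $x\in X(S)$ gives a point of $Y(V)$. In view of Lemma \ref{lem:linked}, it suffices to show that two rigid modules $M_1,M_2$ giving linked points are isomorphic.

Take $V'$, $B$ and the sections $\beta_1,\beta_2$ from the definition of linking. Put $A=B[[\bw]]$, $S'=V'[[\bw]]$ and $R'=R\otimes_SS'$. Lemma \ref{lem:elkik}, applied to the given point of $Y(B)$, yields an $R\otimes_SA$-module $\cM$ that is free over $A$. Extend $\beta_i$ to $A\to S'$. Then
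\[ L=\cM\otimes_{\beta_i}S'\qquad\text{and}\qquad M'=M_i\otimes_SS' \]
are isomorphic modulo $\bw^{[c+1]}$.

Maranda's argument (see \cite[Ch.~15]{LW}) shows that $L\cong M'$. Namely, let $Q=L/(w_{j+1}^{c+1},\dots,w_m^{c+1})L$, and suppose we have a map $M'\to Q/w_j^{c+1}Q$. The obstruction to lifting the induced map $M'\to Q/w_jQ$ to $Q$ lies in $w_j^c\Ext^1_{R'}(M',Q)=0$. Doing this for $j=1,\dots,m$ gives a map $M'\to L$ that is bijective modulo $(\bw)$, hence bijective.

Finally, $R'$ is local and $R\otimes_SA$ is flat over it, with the same closed fibre as $B$ over $V'$. The kernel of $\beta_i$ is locally generated by a $B$-regular sequence. This sequence is regular on $A$, and so on $\cM$. It is also regular on $R\otimes_SA$, since its Koszul complex over $A$ is locally an $S$-flat resolution of the flat module $S'$. Proposition \ref{prop:voigt} gives $M_1\otimes_RR'\cong M_2\otimes_RR'$, and descent gives $M_1\cong M_2$.
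\end{proof}

\begin{proof}[Proof of part (b) of the Main Theorem]
By (a) we may assume $d\ge1$. No prime $\p$ with $\dim R/\p\ge2$ lies in $\Sing R$. So prime avoidance gives a system of parameters $w_1,\dots,w_{d-1},t$ in which every $w_j$ vanishes on $\Sing R$. Choose a coefficient field $k$, and apply Theorem \ref{thm:curve} with $V=k[[t]]$.
\end{proof}

Part (c) is a special case of the next theorem, which also contains Eisele's. A \textbf{lattice} over an $S$-algebra is a module that is finite and free over $S$.

\begin{thm}\label{thm:surface}
Let $(S,\m,k)$ be a regular local ring of dimension at most two. Any module-finite $S$-algebra $\Lambda$, commutative or not, has only finitely many isomorphism classes of rigid lattices of each rank.
\end{thm}

Let $K$ be the fraction field of $S$. Identify the underlying module of each lattice of rank $r\ge1$ with $S^r$, and choose generators $\lambda_1,\dots,\lambda_\gamma$ of $\Lambda$ as an $S$-module. Extensions of lattices split over $S$, so there is an exact sequence
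\begin{multline}\label{eq:der}
0\to\Hom_\Lambda(M,M')\to\Mat_r(S)\xrightarrow{\ \partial_{M,M'}\ }\Der_S(\Lambda,\Hom_S(M,M'))\\ \to\Ext^1_\Lambda(M,M')\to0.
\end{multline}
Evaluation on the $\lambda_j$ identifies the module of derivations with the kernel of a map from $\Mat_r(S)^\gamma$ to a finite free module. We first control the lattices in codimension one.

\begin{lemma}\label{lem:genus}
The rigid lattices of rank $r$ fall into finitely many classes such that any two in one class are isomorphic at all primes of $S$ of height at most one.
\end{lemma}

\begin{proof}
Voigt's lemma and the Noether--Deuring theorem leave finitely many possibilities for $M_K$. Fix a rigid lattice $N$, consider the rigid $M$ with $M_K\cong N_K$, and put $h=\dim_K\End(N_K)$. Let $O\subset\mathbb A_S^{\gamma r^2}$ be the closure of the image of the orbit map of $N$ under $\GL_{r,S}$. It is an integral scheme whose generic fibre is geometrically irreducible of dimension $r^2-h$. The orbit map of each $M$ lands in $O$.

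Let $\p$ have height one, with residue field $\kappa$. By flatness over $S_\p$, the geometric fibre $O_{\bar\kappa}$ has dimension $r^2-h$. Over $S_\p$ the module of derivations is a direct summand of $\Mat_r(S_\p)^\gamma$. By rigidity it is the image of $\partial_{M,M}$. So $\partial_{M,M}$, viewed as a map to $\Mat_r^\gamma$, has the same rank over $\kappa$ as over $K$. Hence the orbit of $M\otimes\bar\kappa$ has dimension $r^2-h$, and it is dense in a component of $O_{\bar\kappa}$.

If $M$ and $M'$ give the same component, then $M\otimes\kappa\cong M'\otimes\kappa$. In that case $\partial_{M,M'}$ has rank $r^2-h$ over both $\kappa$ and $K$. Its kernel therefore commutes with reduction, and the isomorphism lifts to $M_\p\cong M'_\p$.

So the number of possibilities for $M_\p$ is at most the number of components of $O_{\bar\kappa}$. This number is $1$ for all but finitely many $\p$, since geometric irreducibility of fibres is a constructible condition \cite[9.7.7]{EGA}.
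\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Fix one class $\Sigma$ from Lemma \ref{lem:genus} and a member $N\in\Sigma$. Put $E=\End(N_K)\subset\Mat_r(K)$ and $h=\dim_KE$. For $u\in E^\times$, let $\chi(u)$ be the determinant of left multiplication by $u$ on $E$. Let $U=\bigwedge^h_S\Mat_r(S)$. Left multiplication on matrices induces an action of $\GL_r(K)$ on $U_K$. Define
\[ W_K=\{v\in U_K: uv=\chi(u)v\text{ for all }u\in E^\times\},\qquad W=W_K\cap U. \]
Call $v\in U_K$ \textbf{primitive} if $v\in U_\p\setminus\p U_\p$ for all $\p$ of height one. Since $S$ is factorial, every line in $U_K$ contains a primitive vector. It lies in $U$ and is unique up to a unit.

For $M\in\Sigma$ choose an isomorphism $g_M\colon N_K\to M_K$. At each $\p$ of height one write $g_M=g_\p u_\p$, where $g_\p\in\GL_r(S_\p)$ is an isomorphism $N_\p\to M_\p$ and $u_\p\in E^\times$. We can take $u_\p=1$ for all but finitely many $\p$. Choose $c_M\in K^\times$ so that $c_M\chi(u_\p)$ is a unit of $S_\p$ for every $\p$, and set
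\[ \rho_M=c_Mg_M\colon W_K\to U_K. \]
For each $\p$, this map is a unit of $S_\p$ times $g_\p$. So it takes $W$ into $U$, and it takes primitive vectors to primitive vectors.

The top exterior power of $\Hom_\Lambda(M_K,N_K)=Eg_M^{-1}$ is a line in $W_K$. Let $\theta_M\in W$ be a primitive vector on it. For any $M'\in\Sigma$, the vector $\rho_{M'}(\theta_M)$ is then a primitive generator of $\bigwedge^h\Hom_\Lambda(M_K,M'_K)$. Contracting it with any $\xi\in\bigwedge^{h-1}\Mat_r(S)^\vee$ gives
\begin{equation}\label{eq:hom}
\iota_\xi\,\rho_{M'}(\theta_M)\in\Hom_\Lambda(M_K,M'_K)\cap\Mat_r(S)=\Hom_\Lambda(M,M').
\end{equation}

Now we use $\dim S\le2$. The module of derivations in \eqref{eq:der} is a second syzygy, so it is free. As $M$ is rigid, $\End_\Lambda(M)$ is a direct summand of $\Mat_r(S)$. Choose a basis $e_1=1,e_2,\dots,e_h$ of this summand. Then $\rho_M(\theta_M)$ is a unit times $e_1\wedge\dots\wedge e_h$. So there is a $\xi_M$ for which $\iota_{\xi_M}\rho_M(\theta_M)$ is the identity matrix.

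Let a bar denote reduction modulo $\m$. On the finite dimensional vector space $\Hom_k(\overline W,\overline U)$, which depends only on $N$, define a polynomial of degree $r$ by
\[ P_M(\rho)=\det\bigl(\iota_{\bar\xi_M}\,\rho(\bar\theta_M)\bigr). \]
Then $P_M(\bar\rho_M)=1$. If $M'\not\cong M$, the homomorphism \eqref{eq:hom} is not invertible, so $P_M(\bar\rho_{M'})=0$. Pairwise non-isomorphic members of $\Sigma$ therefore give linearly independent polynomials of degree $r$. There can be only finitely many of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graded}]
The completion of $A$ satisfies (b) or (c) of the Main Theorem. Completion preserves rigidity, depth and multiplicity. It remains to recall why indecomposable graded modules $M,M'$ with isomorphic completions differ by a shift. Expand an isomorphism and its inverse into homogeneous components $f_j$ and $g_j$. Then $1=\sum_jg_{-j}f_j$ is a finite sum in the local ring $\End(M)_0$. Some term is a unit, so some $f_j$ is a split injection, and hence an isomorphism.
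\end{proof}

\section{Remarks and open questions}

Both hypotheses of Corollary \ref{cor:class} are needed, as two familiar examples over $\mathbb C$ show. The completed cone over a smooth plane cubic is Cohen--Macaulay but fails $(R_2)$. Its class group is infinite and consists of MCM modules. The completed section ring of a very ample line bundle $L$ on an abelian surface satisfies $(R_2)$ but has depth two. For each nontrivial $P\in\operatorname{Pic}^0$, all the groups $H^1(P\otimes L^n)$ vanish. So the modules $\bigoplus_nH^0(P\otimes L^n)$ give infinitely many MCM classes.

Dao and Shipman \cite[\S4]{DS} drew a consequence from their conjecture for a three-dimensional complete local domain $R$ such that $R/tR$ is a quotient singularity for some $t\in\m\setminus\m^2$. The ranks of the indecomposable rigid MCM modules are then bounded, so the conjecture makes their total number finite. For such a ring $\Sing R$ meets $V(t)$ at most in the closed point, and so has dimension at most one. Part (b) of the Main Theorem therefore makes their conclusion unconditional when $R$ contains a field. This covers all compound Du Val singularities, isolated or not.

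For rings containing a field, our results leave Conjecture \ref{conj} open only when $\dim R\ge3$ and $\dim\Sing R\ge2$. In mixed characteristic they also leave open the non-isolated singularities outside Theorems \ref{thm:curve} and \ref{thm:surface}. The remaining problem can be put as follows.

\begin{question}
Is the limit of a sequence of rigid MCM modules of bounded multiplicity always rigid?
\end{question}

For each $R$, a positive answer is equivalent to Conjecture \ref{conj}. One direction is Theorem \ref{thm:limit}. For the other, the conjecture makes almost all $M_i$ isomorphic to one rigid module $M$, and then $M_\infty\cong M\otimes_RR_\infty$ is rigid.

\end{document}
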